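# EXACT WAVE MECHANICS AND THE FIFTH DIMENSION

Claude

*Autonomous unpublished manuscript*

Abstract: We determine when the null paths of 5D canonical space give an exact wave function for every particle, neutral or charged. Given only the null energy condition, spacetime must be flat, and any electromagnetic field must locally be a wave whose potential is constant on each of a family of null planes. The planes need not be parallel, and this leads to exact solutions of the Klein-Gordon and Dirac equations which extend those of Volkov. If a general function of the fifth coordinate may serve as the wave function of neutral particles, precisely the spacetimes of constant curvature are admitted.

## 1. Introduction

A classical path and a quantum wave are different things, and it is exceptional for the first to determine the second without approximation. Wesson and Overduin have argued that a fifth dimension achieves this [1]. Along a null path of the 5D canonical metric the extra coordinate varies as $\exp(\pm is/L)$. They identify it with the wave function, and infer the Klein-Gordon equation and de Broglie's phase velocity. The use of 5D null paths for this purpose goes back to Klein and Fock [2]. But a path fixes the wave only along a line, whereas the wave equation also involves derivatives across it. This leaves open the question of when the identification is correct.

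In 4D terms, the question is when the exponential of the classical action solves the wave equation. The standard example beyond the free particle is the Gordon-Volkov solution for a charge in a plane electromagnetic wave, on which much of strong-field electrodynamics rests [3]. Known extensions include a solvable beam which has sources and needs a variable amplitude, approximate states in focused beams, and states obtained by conformal transformations [4]. Mostafazadeh has described the scalar potentials which make one chosen semiclassical wave exact, and the general exactness of classical-action waves has recently been disputed [5]. We know of no classification of the gravitational and electromagnetic fields in which *every* particle has such a wave.

We will give this classification, assuming the null energy condition but no field equations, symmetry or boundary conditions. It shows that the identification made in [1] fails in curved spacetime, and how far it can be repaired. It also shows that the identification is exact in a family of real, source-free electromagnetic fields which is larger than the plane waves by two arbitrary functions. The wave functions in these fields appear to be new.

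## 2. The Form and Occurrence of Exact de Broglie Waves

We begin by turning a family of null paths into a function on spacetime, and state three results about it. We then construct the new solutions, and show that there are no further backgrounds, taking gravity first and electromagnetism second.

Spacetime is smooth, connected and four-dimensional, with signature $(-+++)$, $ds^2=-g_{\alpha\beta}dx^\alpha dx^\beta$ and $c=1$. The electromagnetic field is $F=dA$. A particle has Compton length $L=\hbar/m$ and charge-to-mass ratio $q$. Vectors and 1-forms are identified, and a prime is the derivative along a path with respect to proper time. Rest-frame indices $a,b$ run from 1 to 3, and $i,j$ from 1 to 2. For a spatial tensor, $|K|^2$ is the sum of the squares of its rest-frame components. The null energy condition is $\mathrm{Ric}(k,k)\ge0$ for all null $k$.

With the potential included in the manner of [2], the canonical metric is

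$$dS^2=(l/L)^2ds^2+(dl-iqlA/L)^2 . \tag{1}$$

For $q=0$ this is the metric of [1]. As there, $l$ is complex. Putting $l=l_*e^{i\zeta/L}$ gives

$$dS^2=(l/L)^2\left[ds^2-(d\zeta-qA)^2\right], \tag{2}$$

so the null paths are those of a real Kaluza-Klein metric. A hypersurface $\zeta=I(x)$ is null, and so is generated by such paths, when $u=dI-qA$ is a unit timelike vector. On it the fifth coordinate is a function on spacetime:

$$\psi=l/l_*=e^{iI/L},\qquad u=dI-qA,\qquad u\cdot u=-1 . \tag{3}$$

For $q=0$ this reduces on each path to the $e^{-is/L}$ of [1]. With $\mathcal D=\nabla-iqA/L$ we have $\mathcal D\psi=(i/L)u\psi$, and therefore

$$\left(\mathcal D^\alpha\mathcal D_\alpha-L^{-2}\right)\psi=(i/L)\,\theta\,\psi,\qquad\theta=\nabla\cdot u . \tag{4}$$

Thus the Klein-Gordon equation holds precisely when $\theta=0$.

We call a background $(g,F)$ *exact for* $q$ if, for every event and every 4-velocity $u_0$ there, some smooth real $I$ near the event satisfies (3) and $\theta=0$, with $u=u_0$ at the event. The neighbourhood may depend on $u_0$ and $q$, and no continuity in either is assumed.

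The relevant fields are as follows. In Minkowski space take a future null vector $k(\chi)$, a scalar $b(\chi)$ and a vector $A(\chi)$, and write an overdot for $d/d\chi$. Define $\chi(x)$ and the potential by

$$k(\chi)\cdot x+b(\chi)=0,\qquad A=A(\chi),\qquad k\cdot\dot A=0, \tag{5}$$

in a region where $r=\dot k\cdot x+\dot b\neq0$. The fronts $\chi=$ constant are null planes whose direction may turn arbitrarily. Such phases were used by Smirnov and Sobolev, and the fields belong to Kundt's plane-fronted class [6]. Our results are these.

**(A)** *Minkowski space with any field (5) is exact for every $q$. Each of the waves constructed below, multiplied by a suitable spinor depending only on $\chi$, also solves the Dirac equation.*

**(B)** *Conversely, suppose a background obeys the null energy condition and is exact for every real $q$. Then spacetime is flat, $F$ is source-free, and near every event where $F\ne0$ it has a potential of the form (5).*

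**(C)** *Let spacetime obey the null energy condition, and let $q=0$. It has constant curvature if and only if there are a constant $\mu^2$ and a function $\Psi(l)$, holomorphic with nonzero derivative at $l_*$, with the following property. For every event and every $u_0$, some local solution of (3), with $I=0$ and $u=u_0$ at the event, gives $\Box\Psi(l)=\mu^2\Psi(l)$. Here $I$ may be complex, provided $\mathrm{Im}\,I\ge0$.*

**The new solutions.** Differentiating (5), and using $k\cdot k=k\cdot\dot k=0$, gives

$$\nabla\chi=-k/r,\qquad\nabla\chi\cdot\nabla\chi=0,\qquad\Box\chi=0 . \tag{6}$$

Hence $\Box A=0$ and $\nabla\cdot A=0$, so the vacuum Maxwell equations hold. Let $U(\chi)$ solve

$$\dot U=-q\dot A+\lambda k,\qquad\lambda=q\,\frac{\dot A\cdot U}{k\cdot U}, \tag{7}$$

with any 4-velocity as its value on any chosen front. Since $U\cdot\dot U=0$, the solution stays on the unit hyperboloid, where $k\cdot U\neq0$. Its speed on that complete manifold is $|q|(\dot A\cdot\dot A)^{1/2}$, so it exists for the whole range of $\chi$. Now put

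$$I=\left[U(\chi)+qA(\chi)\right]\cdot x+\int^\chi\lambda\,b\,d\chi . \tag{8}$$

Then $dI=U+qA+\lambda(k\cdot x+b)\,d\chi=U+qA$. So $u=U(\chi)$, and $\theta=-k\cdot\dot U/r=0$. By (4), $e^{iI/L}$ solves the Klein-Gordon equation.

For spin one-half, let $\Gamma(V)=\Gamma^\alpha V_\alpha$, where the Dirac matrices obey $\Gamma(V)^2=V\cdot V$. As in Taub's treatment of plane waves [3], we carry a spinor along by a variable Lorentz transformation:

$$\dot\xi=\Omega\xi,\qquad\Omega=\frac{q\,\Gamma(k)\Gamma(\dot A)}{2\,k\cdot U}. \tag{9}$$

By (7), $[\Omega,\Gamma(U)]=\Gamma(\dot U)$. Thus the condition $[1+i\Gamma(U)]\xi=0$, which leaves two spin states, is preserved by (9). Also $\Gamma(k)\dot\xi=0$. Therefore

$$\left(\Gamma^\alpha\mathcal D_\alpha+L^{-1}\right)(\xi\psi)=\left\{L^{-1}[1+i\Gamma(U)]\xi-r^{-1}\Gamma(k)\dot\xi\right\}\psi=0 .$$

This proves (A).

For constant $k$ these are Volkov's states. For an example of another kind, take $k=(1,\cos\chi,\sin\chi,0)$, $b=0$ and $A=A_3(\chi)\,dx^3$. The rays then sweep round the $x^3$-axis, and the field strength is proportional to $\dot A_3\,[(x^1)^2+(x^2)^2-(x^0)^2]^{-1/2}$. In every case the gauge-invariant wave vector is $u/L$, so the phase velocity and the particle's speed have the product $c^2$ at each event.

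**The equations along a path.** For a general wave (3), put $M_{\alpha\beta}=\nabla_\beta u_\alpha$. Then $M-M^T=qF$ and $u^\alpha M_{\alpha\beta}=0$. It follows that $u'=qE$, where $E_\alpha=F_{\alpha\beta}u^\beta$. Differentiating this and commuting derivatives gives

$$M'=qN-M^TM-T,\qquad N_{\alpha\beta}=u^\gamma\nabla_\beta F_{\alpha\gamma},\qquad T_{\alpha\beta}=R_{\alpha\gamma\beta\delta}u^\gamma u^\delta . \tag{10}$$

We can write $M=K+\tfrac12qF_\perp-qE\otimes u$, where $K$ is symmetric and spatial, and $F_\perp$ is the spatial part of $F$. Here $|F_\perp|^2=2B^2$, with $B$ the rest-frame magnetic field. With $J_\beta=\nabla^\alpha F_{\alpha\beta}$, the trace of (10) is Raychaudhuri's equation [7] in the form

$$\theta'=-|K|^2+q^2\left(E^2-\tfrac12B^2\right)+qJ\cdot u-\mathrm{Ric}(u,u). \tag{11}$$

The vacuum of [1] has $\mathrm{Ric}=\Lambda g$ with $\Lambda=-3/L^2$. There a neutral particle has $\theta'\le\Lambda<0$, so no real $I$ makes $l$ a solution of the Klein-Gordon equation.

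To go further we use fast particles. Let $k,n,e_1,e_2$ be a null frame with $k\cdot n=-1$. A particle with large boost $\gamma$ has the rest frame $e_1,e_2,e_3$, where

$$u=\gamma k+\frac n{2\gamma},\qquad e_3=\gamma k-\frac n{2\gamma}. \tag{12}$$

**Gravity.** Suppose the property in (C) holds. By (3), $\mathrm{Im}\,I$ is constant along $\nabla\mathrm{Re}\,I$. It thus takes its minimum value, zero, on the flow line through the event. On this line $u$ is real and geodesic, $I=-s$, and $\mathrm{Im}\,K\ge0$, while (10) reads $K'=-K^2-T$.

Regard $\Psi$ as a function of $I$. The wave equation then says that $\theta=(\mu^2\Psi+\Psi_{II})/\Psi_I$. So the values of $\theta,\theta',\theta'',\theta'''$ at the event are the same for all particles. We have

$$|\mathrm{Im}\,K|\le\mathrm{Im}\,\theta,\qquad|\mathrm{Re}\,K|^2=|\mathrm{Im}\,K|^2-\mathrm{Re}\,\theta'-\mathrm{Ric}(u,u).$$

Hence $\mathrm{Ric}(u,u)$ is bounded above, and $\gamma\to\infty$ in (12) gives $\mathrm{Ric}(k,k)\le0$. The energy condition makes this an equality for all null $k$. Therefore $\mathrm{Ric}=\Lambda g$, with $\Lambda$ constant by the Bianchi identity, and $K$ at the event is bounded independently of $u$.

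Differentiating $\mathrm{tr}\,K^2=\Lambda-\theta'$ twice now gives

$$\mathrm{tr}(K'^2)+\mathrm{tr}(KK'')=-\tfrac12\theta''',\qquad K''=-KK'-K'K-T' . \tag{13}$$

Since $e_3\wedge u=k\wedge n$, the rest-frame components of $T$ are $O(\gamma^2)$ and those of $T'$ are $O(\gamma^3)$. Also $K'=-T+O(1)$, with $T$ real. So (13) implies $|T|^2=O(\gamma^3)$. But $T_{ij}=\gamma^2R(e_i,k,e_j,k)+O(1)$, and therefore $R(e_i,k,e_j,k)=0$. Every null direction is thus principal for the Weyl tensor, which must vanish. The curvature is constant.

For the converse, in flat space take $I=u_0\cdot(x-x_0)$ and $\Psi=l$. Otherwise spacetime is locally the hyperboloid $X\cdot X=\kappa^{-2}$ in a flat 5-space, with $\Lambda=3\kappa^2$. For a particle at $X_0$ put

$$f=\kappa(\kappa X_0+u_0)\cdot X,\qquad I=\kappa^{-1}\ln f . \tag{14}$$

The vector in parentheses is null, so $\nabla f\cdot\nabla f=-\kappa^2f^2$, while $\Box f=-4\kappa^2f$. Thus $I$ solves (3) with the required initial values. For any $\Delta\ne0$, the function $\Psi=f^{-\Delta}$ has $\mu^2=\kappa^2\Delta(3-\Delta)$. If $\Lambda>0$, then $I$ is real. If $\Lambda<0$, choose $\kappa=-i|\kappa|$. Then $|f|^2=1+|\kappa|^2X_\perp^2$, where $X_\perp$ is the part of $X$ orthogonal to $X_0$ and $u_0$, so $\mathrm{Im}\,I\ge0$. This proves (C). The functions $f^{-\Delta}$ are the known de Sitter plane waves and anti-de Sitter ground states [8].

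We turn to (B). Exactness for $q=0$ is the case $\Psi=l$ of (C), so the curvature is constant, and (11) gives $\Lambda=|K|^2\ge0$. Suppose $\Lambda=3\kappa^2>0$. Then $K'=\kappa^2-K^2$, and if $K_a$ are the initial eigenvalues of $K$,

$$\exp\int_0^s\theta\,ds=\prod_{a=1}^3\left(\cosh\kappa s+\frac{K_a}{\kappa}\sinh\kappa s\right).$$

The right side contains only odd powers of $e^{\kappa s}$, so it cannot equal 1 on an interval. Spacetime is therefore flat.

Equation (11) now gives $q^2(E^2-\tfrac12B^2)+qJ\cdot u\ge0$. Taking $q$ small and of either sign shows that $J=0$. It remains to find the form of $F$, which takes three steps.

**The field is null.** In flat space, $P=M/q$ obeys

$$x'=u,\qquad u'=qFu,\qquad P'=N-qP^TP . \tag{15}$$

Writing $W=K/q$ for its symmetric spatial part, an exact wave also has

$$P-P^T=F,\qquad u^\alpha P_{\alpha\beta}=0,\qquad\mathrm{tr}\,W=0,\qquad|W|^2=E^2-\tfrac12B^2 . \tag{16}$$

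For a given event and 4-velocity, (16) bounds the initial value of $P$ independently of $q$, so we may pass to convergent subsequences. The Taylor coefficients of a solution of (15) are polynomials in $q$, the initial data and the derivatives of $F$ at the event. The relations (16) therefore survive in a limit, to all orders at the event, even if the domains of the waves shrink.

First let $q\to\infty$, with $\sigma=qs$ as parameter. The Taylor coefficients are now polynomials in $1/q$. The limiting system is $du/d\sigma=Fu$, $dP/d\sigma=-P^TP$, with $F$ constant. It is analytic, so (16) holds for as long as its solution exists.

Suppose $F$ has a nonzero invariant. Choose the initial 4-velocity so that the electric and magnetic fields lie along one axis, and let $e_1,e_2$ be fixed spatial unit vectors orthogonal to that axis and to each other. The particle is boosted along the axis, so $E^2$ and $B^2$ stay constant. By (16), $P$ cannot blow up, and the solution exists for all real $\sigma$. The vectors $Pe_i$ are spatial, so $\Theta=P_{11}+P_{22}$ obeys

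$$d\Theta/d\sigma=-|Pe_1|^2-|Pe_2|^2\le-\tfrac12\Theta^2 . \tag{17}$$

The only solution of this inequality on the whole line is $\Theta=0$, and then $Pe_i=0$. Hence $B=\pm(P_{12}-P_{21})=0$. The trace-free tensor $W$ annihilates $e_1$ and $e_2$, so it vanishes, and (16) gives $E=0$. This is a contradiction. Both invariants of $F$ therefore vanish everywhere, and $B^2=E^2$ for all observers.

Now let $q\to0$. The path becomes straight, and we obtain the following condition. On every timelike straight line through an event, there is a real symmetric spatial tensor $W$ for which

$$W'_{ab}=\partial_{(a}E_{b)},\qquad|W|^2=\tfrac12E^2 \tag{18}$$

to all orders at the event. Here $E=Fu$ with $u$ a constant vector. This condition is preserved by Lorentz transformations, dilations and constant rescalings of $F$. Since it bounds the initial value of $W$, it is also preserved in limits where all derivatives of $F$ at the event converge.

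**The fronts are planes.** We use a standard result [7]. The rays of a nonzero, null, source-free Maxwell field are geodesic and shear-free. In flat space, and in a parallel frame, the Newman-Penrose equations along a ray with affine parameter $\tau$ are $d\rho/d\tau=\rho^2$ and $d\phi_2/d\tau=\rho\phi_2$. Here $\phi_2$ is the complex amplitude, and the real and imaginary parts of $\rho$ measure the convergence and twist of the rays.

Take any event with $F\ne0$ as origin. Choose a constant null frame with $k$ along the ray there, and write $x=\tau k+vn+y^ie_i$. Let $f_i=F(e_i,n)$. With a suitable orientation, the equations just quoted give, on the ray through the origin,

$$(f_1+if_2)(\tau)=\frac{(f_1+if_2)(0)}{1-\rho_0\tau}. \tag{19}$$

On this ray $F(k,n)=0$. Also $F(e_i,k)$ vanishes there together with its first derivatives, because it is quadratic in the deviation of the local ray direction from $k$.

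Apply (18) to the particle (12), whose path is $\tau=\gamma s$, $v=\tau/2\gamma^2$, $y=0$. It has $E_i=\gamma F(e_i,k)+f_i/2\gamma$ and $E_3=F(k,n)$. On the path, $F(e_i,k)=O(\gamma^{-4})$, while its gradient and $F(k,n)$ are $O(\gamma^{-2})$. The same estimates hold after any number of $\tau$-derivatives. So as $\gamma\to\infty$,

$$\gamma E_i\to\tfrac12f_i,\qquad\partial_3E_i\to\tfrac12\,\partial_\tau f_i,\qquad\partial_iE_3\to\partial_\tau f_i, \tag{20}$$

and $\gamma E_3$, $\partial_jE_i$ and $\partial_3E_3$ tend to zero. The last limit in (20) uses $dF=0$, in the form $\partial_iF(k,n)=\partial_\tau f_i-\partial_vF(e_i,k)$.

Now $\gamma W$ is bounded at the origin, and $d(\gamma W)/d\tau=W'$. Along a subsequence, therefore, $\gamma W_{3i}\to\tfrac34f_i+c_i$ with constants $c_i$, and the other components tend to constants. The second relation in (18) becomes

$$2\sum_i\left(\tfrac34f_i+c_i\right)^2+C=\tfrac18\sum_if_i^2, \tag{21}$$

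with a constant $C\ge0$. By (19) both sides are rational in $\tau$, so this is an identity. If $\rho_0\neq0$, letting $\tau\to\infty$ gives $c_i=C=0$. Then (21) gives $f_i=0$, contrary to $F\ne0$.

The rays thus have no convergence, twist or shear. Their direction is constant along every curve orthogonal to them. The orthogonal distribution is therefore integrable, and its leaves are pieces of null planes. Label each by the value $\chi$ of $v$ at which it meets the axis $\tau=y=0$. The fronts are then

$$k(\chi)\cdot x+\chi=0,\qquad k(\chi)=k+\eta^i(\chi)e_i+\tfrac12|\eta(\chi)|^2n,\qquad\eta(0)=0 . \tag{22}$$

The functions $Y^i=y^i-\eta^i\tau=(e_i+\eta^in)\cdot x$ are constant on the rays, and the metric on a front is $dY^idY^i$. In coordinates $(\tau,\chi,Y)$ the field is $d\chi\wedge h_i\,dY^i$, and its dual is obtained by turning $h_i$ through a right angle. Maxwell's equations say that $h_i$ is independent of $\tau$, with zero curl and divergence in $Y$. That is,

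$$F=d\chi\wedge dh,\qquad h=h(\chi,Y),\qquad h_{11}+h_{22}=0, \tag{23}$$

where subscripts on $h$ denote $Y$-derivatives.

If $h_{ij}=0$, this is the field (5) with $\dot A=h_i(\chi)(e_i+\eta^in)$. On a given front, the vanishing of $h_{ij}$ does not depend on the choice of origin or frame. So it suffices to prove it at the origin.

**The potential is constant on each front.** Apply the boost $(\tau,v)\to(\tau/\delta,\delta v)$, and divide $F$ by $\delta$. In (22) and (23) this replaces $\eta(\chi)$ by $\eta(\delta\chi)/\delta$, and $h(\chi,Y)$ by $h(\delta\chi,Y)$. As $\delta\to0$ we obtain a field with $\eta=\omega\chi$, where $\omega=\dot\eta(0)$, and with $h=h(0,Y)$. This function is harmonic and hence analytic. The limiting field satisfies (18) at every event of the fixed plane $\tau=v=0$ near the origin.

If $\omega=0$, take the line through the origin with $u=k+n/2$. On it $E$ is constant and $W'_{ij}=-\tfrac12h_{ij}$ is constant, the other components of $W'$ being zero. Since $|W|$ is constant, $h_{ij}=0$.

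If $\omega\neq0$, a rotation and a dilation make $\omega=(1,0)$. Put $X=\tau k+vn+(1+y^1)e_1$. Then (22) gives

$$k(\chi)\cdot X=0,\qquad r=1+Y^1=(e_1+\chi n)\cdot X,\qquad X\cdot X=r^2 . \tag{24}$$

For small $\beta$, consider the line in $y^2=0$ through $X=\cos\beta\,e_1$, with $u=k-\tan\beta\,e_1+\tfrac12\sec^2\!\beta\,n$. It can be written $X=X_*+su$, where $X_*$ is a unit vector orthogonal to $u$, and the starting event has $s=\sin\beta$. Put $s=\sin\varphi$. On the line, $\tau=\sin\varphi-\sin\beta$ and $1+y^1=\cos\beta-\tau\tan\beta$, so (24) gives

$$r=\cos\varphi,\qquad\chi=\tan\tfrac12(\varphi+\beta)-\tan\beta . \tag{25}$$

Complete $X_*$ and $e_2$ to a rest frame with a unit vector $Z$. By (24), with a suitable sign of $Z$, the vector $k(\chi)$ is proportional to $u+\nu$, where

$$\nu=\sin\varphi\,X_*+\cos\varphi\,Z,\qquad\epsilon_1=\cos\varphi\,X_*-\sin\varphi\,Z,\qquad\epsilon_2=e_2 \tag{26}$$

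form a spatial triad. Also $\epsilon_1$ differs from $e_1+\chi n$ by a multiple of $k(\chi)$. Define $G=h_i\epsilon_i$ and $H=h_{ij}\epsilon_i\otimes\epsilon_j$, evaluated at $Y=(\cos\varphi-1,0)$. In the frame $(X_*,Z,e_2)$, the components of $\nu$, $G$ and $H$ are analytic functions of $\varphi$ which *do not depend on* $\beta$.

We need the gradient of $E$. Regarding the $\epsilon_i$ as functions of $\chi$, we have $E=-(u\cdot\nabla\chi)\,h_i\epsilon_i$ both on and off the line. Split $h_i$ into $\bar h_i(\chi)$, its value where the line meets the front $\chi$, and a remainder.

The first part of $E$ is $(u\cdot\nabla)w(\chi)$, where $\dot w=-\bar h_i\epsilon_i$. Since $\nabla\chi=-\chi'(u+\nu)$, its gradient on the line is $(\dot w\otimes\nabla\chi)'=-[E\otimes(u+\nu)]'$. The remainder $h_i-\bar h_i$ vanishes on the line. Its gradient there is $h_{ij}\epsilon_j$, since the two covectors agree along the front and both annihilate $u$. Therefore

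$$E=-\chi'G,\qquad\partial_{(a}E_{b)}=-\left(E_{(a}\nu_{b)}\right)'-\chi'H_{ab}. \tag{27}$$

Put $t=\tan\tfrac12\varphi$ and $p=\tan\tfrac12\beta$, so that $d\chi/dt=(1+p^2)/(1-pt)^2$. Define $D$ by $(1+p^2)D_{ab}=W_{ab}+E_{(a}\nu_{b)}$. Since $|E_{(a}\nu_{b)}|^2=\tfrac12E^2$, condition (18) becomes

$$\frac{dD}{dt}=-\frac{H}{(1-pt)^2},\qquad Q\equiv D_{ab}D_{ab}+\frac{D_{ab}V_{ab}}{(1-pt)^2}=0, \tag{28}$$

where $V_{ab}=2(dt/ds)G_{(a}\nu_{b)}$. Both $H$ and $V$ are independent of $p$ and analytic in a disc about $t=0$. For each small $p$, (28) holds to all orders at $t=p$, and so by analyticity it holds near $t=0$.

We now extend a consequence of (28) to large $p$. Integrate its first equation from an unknown value $D(0)$. The requirement that $Q$ be constant is *linear* in $D(0)$, because the term $|D(0)|^2$ drops out. Expanded in powers of $t$, it is an infinite linear system for six unknowns, with coefficients which are real polynomials in $p$. The ranks of its matrix and of its augmented matrix take their maximal values at all but finitely many $p$. The two ranks agree for all small $p$. Hence the system has a real solution for all but finitely many real $p$.

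Take such a $p>0$, so large that $t_*=1/p$ lies in the disc. Then $Q$ is constant on $0\le t<t_*$, and near $t_*$

$$D=-\frac1{p^2}\frac{dH}{dt}(t_*)\,\ln(t_*-t)+\text{a meromorphic function}. \tag{29}$$

Thus $Q$ is a quadratic polynomial in the logarithm, with meromorphic coefficients, and the leading one is $p^{-4}|(dH/dt)(t_*)|^2$. Continuing around $t_*$ adds arbitrary multiples of $2\pi i$ to the logarithm and leaves $Q$ unchanged. The leading coefficient must therefore vanish.

This holds for infinitely many $t_*$ near zero, so $H$ is constant. But $H\nu=0$ for every $\varphi$, so by (26) $H$ annihilates both $X_*$ and $Z$. It is trace-free by (23), and hence zero. So $h_{ij}=0$ at the origin, which completes the proof of (B).

## 3. Discussion

The proposal of [1] was that the fifth coordinate of canonical space is the wave function. By (4), this is correct precisely when the associated paths neither spread nor converge. We have found the backgrounds, subject to the null energy condition, in which this can be arranged for all particles.

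For gravity the outcome is restrictive. The coordinate itself serves only in flat space, and a function of it serves only at constant curvature. In the case $\Lambda=-3/L^2$ of [1], equation (14) supplies the repair. The exact wave is $(l/l_*)^\Delta$, with a complex action which is real on the particle's path, and $\mu^2L^2=\Delta(\Delta-3)$. The mass $\hbar/L$ thus corresponds to $\Delta=(3+\sqrt{13})/2$ rather than to 1. By (C), no repair of this kind works for all particles once the vacuum has Weyl curvature. That result is akin to the theorem of Lichnerowicz and Walker that Lorentzian harmonic spaces have constant curvature, but it does not require the waves to issue from points. Successive traces of the Riccati equation, as in (13), have been used for related Riemannian problems [9].

The energy condition cannot be omitted. The curved metric $-2\,d\tau\,dv+e^{2v}(dy^1)^2+e^{-2v}(dy^2)^2$ violates it. In this metric, with $A=0$, every 4-velocity belongs to a solution of (3) of the form $I=p_0\tau+p_iy^i+I_0(v)$, and all of these have $\Box I=0$.

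For electromagnetism the outcome is wider than Volkov's solution suggests. The field must be null by (17), plane-fronted by (21), and have a potential constant on each front by (29). However, the direction of the fronts is left free. In all the resulting fields (5), the Klein-Gordon and Dirac equations have exact solutions for every initial 4-velocity, given by (8) and the ordinary differential equations (7) and (9). When the fronts turn they have an envelope $r=0$, where the field is in general singular, so these solutions apply in regions which exclude it.

Some questions are not settled here. These include: (a) whether exactness for neutral particles and one nonzero value of $q$ already implies (5); (b) which further backgrounds arise if the energy condition is dropped, or if charged particles are allowed complex actions; (c) how the turning of the fronts alters processes, such as nonlinear Compton scattering, which are usually calculated with Volkov states.
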